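\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tO}{\tilde O}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\err}{\mathsf{err}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Differentially Private Clustering in Data Streams\\ with Near-Optimal Error and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

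\begin{document}
\maketitle

\begin{abstract}
We study $k$-means and $k$-median on a stream of $T$ points in the $d$-dimensional unit ball. A clustering must be published after every insertion, and the whole sequence of outputs must be differentially private. Known algorithms with space sublinear in $T$ either lose an unspecified constant factor and have additive error at least of order $k^{2.5}\sqrt d$, or have error and space exponential in $d$.

We give a $(1+\gamma)$-approximation for both objectives in $\tO_\gamma(kd)$ space. Its additive error is $\tO_\gamma(k\sqrt{d\log(1/\delta)}/\eps)$ under $(\eps,\delta)$-privacy and $\tO_\gamma(kd/\eps)$ under pure privacy. For constant $\gamma$, the dependence on $k$ and $d$ in all three bounds is optimal up to logarithmic factors. The algorithm maintains a private coreset and takes exponential time. We also obtain the same error and space in polynomial time with an $O(1)$ approximation ratio. The main new tool is a one-pass form of private multiplicative weights in which each round sees only a small sample of the data, through its own random projection.
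\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and keeps only a short summary of it. For Euclidean $k$-means and $k$-median, a weighted set of roughly $k$ points is enough to preserve the cost of every solution up to a factor $1\pm\gamma$, and such a set can be maintained as points arrive~\cite{HM04,HV20,CSS21}. These summaries consist of input points, so they cannot be published when the input is sensitive.

Differential privacy (DP)~\cite{DMNS06} forces an additive error on top of the approximation ratio. In the offline setting the right order of this error is $k\sqrt d$, up to logarithmic factors~\cite{CNX21,PTU24}. Epasto, Mukherjee and Zhong~\cite{EMZ23} showed that private clustering is possible in sublinear space even under \emph{continual release}, where a solution is published at every timestep. They obtained a constant ratio with additive error $k^{2.5}d^{3.51}$, and ratio $1+\gamma$ with error and space exponential in $d$. Cohen et al.~\cite{CDG26} recently lowered the first error bound to $k^{2.5}\sqrt d$.

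We show that ratio $1+\gamma$, the offline additive error and the non-private space bound can be achieved by a single continual release algorithm, up to factors polynomial in $1/\gamma$ and in the logarithms of the parameters.

\subsection{Differential Privacy Model and Clustering Problem}

Let $\bB$ be the Euclidean unit ball in $\R^d$. The input is a stream $\cS=(x_1,\dots,x_T)$ with $x_t\in\bB\cup\{\perp\}$, where $\perp$ is an empty update. The length $T\ge2$ is known, and the stream is fixed before the algorithm draws its coins. We write $\cS_t$ for the multiset of points among $x_1,\dots,x_t$. Two streams are \emph{neighboring} if they differ at one timestep.

\begin{definition}[Differential privacy~\cite{DMNS06,DNPR10}]
Let $\mathcal A(\cS)$ be the sequence of all $T$ outputs of an algorithm $\mathcal A$. The algorithm is $(\eps,\delta)$-DP under continual release if
$\Pr[\mathcal A(\cS)\in\mathcal O]\le e^\eps\Pr[\mathcal A(\cS')\in\mathcal O]+\delta$
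for all neighboring $\cS,\cS'$ and all events $\mathcal O$.
\end{definition}

Fix $z=1$ for $k$-median or $z=2$ for $k$-means. Put $\cost(C,P)=\sum_{x\in P}\dist(x,C)^z$, with weights if $P$ is weighted. A \emph{solution} is a nonempty set $C\subseteq\bB$ of at most $k$ centers; centers outside $\bB$ never help. Let $\opt_t$ be the least cost of a solution on $\cS_t$. For a ball of radius $\Lambda$, all additive errors below are multiplied by $\Lambda^z$.

\subsection{Our Results}

Throughout, $\eps\in(0,1]$, $\delta\in[0,1/2)$ and $\beta,\gamma\in(0,1/2]$. The notation $\tO$ hides powers of $\log(kdT/(\beta\gamma))$, and $\tO_\gamma$ also hides a fixed power of $1/\gamma$. Space is counted in words, each holding one number. Set
\[
\Delta=d\quad\text{if }\delta=0,\qquad\qquad \Delta=\sqrt{d\ln(3/\delta)}\quad\text{if }\delta>0 .
\]

\begin{definition}[Coreset]
A weighted set $Q$ is a $(\gamma,V)$-coreset of $P$ if every solution $C$ satisfies
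$|\cost(C,Q)-\cost(C,P)|\le\gamma\,\cost(C,P)+V$.
\end{definition}

\begin{theorem}[Main]\label{thm:main}
For both $k$-means and $k$-median, there is a streaming algorithm that outputs at every timestep $t$ a solution $C_t$ and a weighted set $\hat\cY_t$ with the following guarantees. The first always holds. The other two hold with probability at least $1-\beta$, for all $t$ simultaneously.
\begin{enumerate}
\item (Privacy) The algorithm is $(\eps,\delta)$-DP under continual release.
\item (Accuracy) For some $V=\tO_\gamma(k\Delta/\eps)$, the set $\hat\cY_t$ is a $(\gamma,V)$-coreset of $\cS_t$, and
\[
\cost(C_t,\cS_t)\le(1+\gamma)\,\opt_t+V .
\]
\item (Space) The algorithm uses $\tO_\gamma(kd)$ words, and $\hat\cY_t$ has $\tO_\gamma(k)$ points.
\end{enumerate}
\end{theorem}

The space bound includes all working memory and does not depend on $\eps$ or $\delta$. The first stage of the algorithm, used alone, gives a constant ratio in polynomial time.

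\begin{theorem}\label{thm:poly}
For both objectives, there is a streaming algorithm that outputs a solution $C_t$ at every timestep with the following guarantees. Again the last two hold with probability at least $1-\beta$, for all $t$.
\begin{enumerate}
\item (Privacy) The algorithm is $(\eps,\delta)$-DP under continual release.
\item (Accuracy) $\cost(C_t,\cS_t)\le O(1)\cdot\opt_t+\tO(k\Delta/\eps)$.
\item (Space and time) The algorithm uses $\tO(kd)$ words and $\poly(k,d,T/\beta)$ time.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\hline
 & Ratio & Error, $\delta>0$ & Error, $\delta=0$ & Space\\
\hline
\cite[Theorem 2]{EMZ23} & $O(1)$ & $k^{2.5}d^{3.51}$ & -- & $k^{1.5}d^{4.51}$\\
\cite[Theorem 3]{EMZ23} & $1+\gamma$ & $k^32^{O_\gamma(d)}$ & $k^32^{O_\gamma(d)}$ & $\poly(k)2^{O_\gamma(d)}$\\
\cite{DHS23,DHS24} & $1+\gamma$ ($k$-means) & $k^{O_\gamma(1)}+k\sqrt d$ & $k^{O_\gamma(1)}\poly(d)$ & not sublinear\\
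\cite{CDG26} & $O(1)$ & $k^{2.5}\sqrt d$ & $k^3d$ & $\poly(k,d)$\\
\hline
Theorem~\ref{thm:poly} & $O(1)$ & $k\sqrt d$ & $kd$ & $kd$\\
Theorem~\ref{thm:main} & $1+\gamma$ & $k\sqrt d$ & $kd$ & $kd$\\
\hline
Lower bounds & $O(1)$ & $k\sqrt d$ & $kd$ & $kd$ bits\\
\hline
\end{tabular}
\caption{Continual release algorithms for constant $\eps$ and $\gamma$, without logarithmic factors. Rows with ratio $1+\gamma$ use a near-exact non-private solver on a private summary.}
\label{tab:compare}
\end{table}

\begin{remark}[Optimality]
Suppose that $d$ is at least a large constant times $\log(2k)$ and that $T$ is large enough. Peter, Tsfadia and Ullman~\cite{PTU24} proved that an offline $(1,1/(8kT))$-DP algorithm with constant ratio and success probability $1/2$ has additive error $\tilde\Omega(k\sqrt d)$. A standard packing argument gives error $\Omega(kd/\eps)$ for $\delta=0$, and space $\Omega(kd)$ bits even without privacy (Proposition~\ref{prop:lower}). We have not optimized the powers of $1/\gamma$ or of the logarithms, and they are large.
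\end{remark}

\begin{remark}[Running time]
The algorithm of Theorem~\ref{thm:main} takes time exponential in $k$ and $d$. Polynomial time should not be expected in this generality. Euclidean $k$-means is APX-hard~\cite{ACKS15}. Moreover, if one-way functions exist, private coresets with $\gamma=\Theta(1/d^2)$ cannot be computed in polynomial time~\cite{GGK26}.
\end{remark}

\subsection{Related Work}

Offline private clustering began with~\cite{FFKN09,GLMRT10}. Polynomial-time algorithms achieve a constant ratio with error $\tO(k\sqrt d)$~\cite{CNX21}, or nearly the best non-private ratio with an extra error term $k^{O_\gamma(1)}$~\cite{GKM20}. Feldman et al.~\cite{FFKN09} introduced private coresets. As observed in~\cite{GGK26}, their exponential-time construction gives additive error $\tO_\gamma(kd/\eps)$ when combined with~\cite{CSS21}. To our knowledge, the $\sqrt d$ dependence of the coreset in Theorem~\ref{thm:main} is new even offline.

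\paragraph{Continual release.}
Table~\ref{tab:compare} lists the closest results. The main theorem of~\cite{EMZ23} turns an offline algorithm with additive error $\eta$ into a streaming algorithm whose error bound contains a term $kd^3\eta$. An optimal offline algorithm would therefore give only $k^2d^{3.5}$ in that framework. Dupr\'e la Tour, Henzinger and Saulpic~\cite{DHS23,DHS24} do not aim for small space, and their ratio for $k$-median is $2+\gamma$. They handle deletions, which we do not. The algorithm of Cohen et al.~\cite{CDG26} runs in time nearly linear in $T$, which is faster than ours. They also bound the number of center changes and prove privacy for adaptively chosen streams. Gogate, Tomashevsky and Zhou~\cite{GTZ26} study the related problem of releasing the value of the optimal cost.

\subsection{Our Techniques}

Both stages of our algorithm use one parameter $q\approx\eps/\Delta$, which governs the noise and the sampling rates. The goal is additive error about $k/q$.

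\paragraph{Bicriteria approximation.}
Following Meyerson~\cite{Mey01}, we sample each point with probability proportional to its current cost. Following Cohen et al.~\cite{CDG26}, we keep the sample secret and open centers where it is dense. They repeatedly run an offline routine on the sample, and every run consumes privacy. We instead test each candidate ball at each timestep, and delete the sampled points inside a ball when it opens. An extra point can then increase the probability of only one test outcome. Subsampling converts this one-sided bound into pure DP. This principle is due to Ghazi et al.~\cite{GKKMS24}, building on~\cite{GLMRT10}; here the Meyerson sample itself provides the subsampling.

The tests take place in a random projection of logarithmic dimension, as is common in private clustering~\cite{GKM20}. Centers in $\R^d$ are noisy means. Each is clipped around the center from the previous scale, in the spirit of~\cite{BDKU20}, and each point enters at most one mean.

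\paragraph{Charging block errors to the optimal cost.}
The first stage places every point in one of $\tO(k)$ public balls. We group points by the radius of their ball, as in Chen's rings~\cite{Chen09}. As in~\cite{EMZ23}, we cut each group into blocks and charge the error of a block to the bicriteria cost of its points. For this we split the cost of a point in two, much as in non-private coreset analyses~\cite{CSS21}. The part due to distant centers is almost constant on each ball, so it depends only on counts, and the errors in our counts telescope over blocks. The remaining part is a bounded function.

\paragraph{Multiplicative weights with a fresh projection in each round.}
We replace each block by synthetic points that preserve all these bounded functions. The method of~\cite{HR10,HLM12} does so in about $d$ rounds, each of which privately selects a solution on which the current hypothesis is wrong. There are about $2^{kd}$ solutions, so its direct use gives error about $kd^{1.5}$ when $\delta>0$. It also stores the block.

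Our observation is that a round needs only \emph{one} witness. A fixed witness survives a fresh Johnson--Lindenstrauss projection, after which there are only $2^{\tO_\gamma(k)}$ candidates. The selected candidate is still a function on $\R^d$, so it can be used to update a hypothesis on $\R^d$. No clustering has to be lifted back from the projection, and $k$-median is no harder than $k$-means. Random projections were used earlier to answer large-margin queries privately~\cite{BLR08}.

The same observation gives the space bound. Each round needs only its own sample of $\tO_\gamma(k)$ points, and only their images under its own projection. All the rounds together therefore store $\tO_\gamma(kd)$ words.

\section{Differentially Private Clustering Framework}\label{sec:framework}

Let $U=\bB\cap\frac1{T\sqrt d}\Z^d$, so that $\ln|U|\le d\ln(3dT)$. Rounding coordinates toward zero maps $\bB$ into $U$ and moves a point by at most $1/T$. Rounding all input points, or all centers, thus changes the cost of a solution by at most $4$. We round points on arrival and assume from now on that they lie in $U$. Put $L=\lceil\log_2T\rceil$ and $r_\ell=2^{-\ell}$.

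We regard multisets as measures, and write $\mu(f)=\sum_x\mu(x)f(x)$. The following notion, for a parameter $q\in(0,1/2]$, lets us treat pure and approximate DP together. Here $\mathrm D_\theta$ is the R\'enyi divergence of order $\theta$.

\begin{definition}[Privacy cost]
A mechanism has \emph{privacy cost} $n$ if, whenever one input point is replaced by $\perp$, the two output distributions satisfy $\mathrm D_\infty\le nq$ and $\mathrm D_\theta\le\theta nq^2$ for all $\theta>1$, in both directions.
\end{definition}

We first state the guarantees of the two subroutines. They are proved in Appendices~\ref{app:bicriteria} and~\ref{app:block}.

The subroutine \textsf{OnlineCenters} publishes a transcript that determines a growing set of \emph{nodes}. A node $v$ has a level $\ell(v)\in\{0,\dots,L\}$, a radius $r_v=r_{\ell(v)}$ and a center $a_v\in\bB$, all fixed when it is created. It also has a nondecreasing integer counter $\hat n_v(t)$, which is zero up to and including its time of creation. Each point $x_t\ne\perp$ is assigned to a node $v_t$ that depends only on $x_t$ and the transcript before time $t$. Let $n_v(t)$ be the number of points assigned to $v$ by time $t$, and let
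\[
W_t=\sum_{s\le t,\ x_s\ne\perp}r_{v_s}^z .
\]

\begin{theorem}[\textsf{OnlineCenters}]\label{thm:bicriteria}
There are $K=\tO(k)$, $E=\tO(1/q)$ and an event $\cE$ of probability at least $1-\beta/4$ such that the following hold.
\begin{enumerate}
\item (Privacy) The transcript has privacy cost $d+8$.
\item (Accuracy) On $\cE$, every point satisfies $\|x_t-a_{v_t}\|\le14r_{v_t}$, and for all $t$ and $v$,
\[
|\hat n_v(t)-n_v(t)|\le E,\qquad W_t\le512\,\opt_t+O(KE).
\]
\item (Space) On $\cE$, the algorithm uses $\tO(kd)$ words and $\poly(k,d,T/\beta)$ time.
\item (Size) On $\cE$, there are at most $K$ nodes.
\end{enumerate}
\end{theorem}

Let $U_v=\{x\in U:\|x-a_v\|\le14r_v\}$. This set is nonempty because $14r_L\ge1/T$. For $H>0$ and a solution $C$, define
\[
f_{C,H}(x)=\min\{1,\dist(x,C)/H\}^z,\qquad
\err_H(\mu,\nu)=\max_C|\mu(f_{C,H})-\nu(f_{C,H})| .
\]
The subroutine \textsf{BlockRelease} reads a multiset $B\subseteq U$ in one pass. It is then given a public list of nodes $v$ with integers $w_v\ge0$. It emits, one point at a time, a multiset $Y$ consisting of $w_v$ points of $U_v$ for each $v$.

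\begin{theorem}[\textsf{BlockRelease}]\label{thm:block}
Let $\zeta=\gamma^3$ and $R=\lceil d\ln(3dT)/\zeta^2\rceil$. There is $M_0=\tO_\gamma(k/q)$ such that the following hold for all $M\ge M_0$ and $H\ge r_L$.
\begin{enumerate}
\item (Privacy) For any fixed list of nodes and weights, the output has privacy cost $2R$.
\item (Accuracy) Suppose $B$ is partitioned into multisets $B_v\subseteq U_v$ with
\begin{equation}\label{eq:block}
|B|\le2M,\qquad\sum_vw_v\le2M,\qquad\sum_v\bigl|w_v-|B_v|\bigr|\le\zeta M .
\end{equation}
Then $\err_H(B,Y)\le49\zeta M$ with probability at least $1-\beta/(20T)$.
\item (Space) If $|B|\le2M$, then with probability at least $1-\beta/(100T)$ the algorithm uses $\tO_\gamma(dqM)$ words beyond the list of nodes.
\end{enumerate}
\end{theorem}

\paragraph{Main algorithm.}
Set $M=\max\{M_0,\,2KE/\zeta\}=\tO_\gamma(k/q)$ and $H_\ell=56r_\ell/\gamma$. As in~\cite{CDG26}, we produce a private stream and pass it to a non-private algorithm.

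\begin{framed}
\begin{algo}[Main algorithm]\label{alg:main}
For each level $0\le\ell\le L$, set $t_\ell=0$ and start an instance of \textsf{BlockRelease} with $H=H_\ell$. At time $t$:
\begin{enumerate}
\item Give $x_t$ to \textsf{OnlineCenters}. If $x_t\ne\perp$, also give it to the instance of level $\ell(v_t)$.
\item For each level $\ell$, put $w_v=\hat n_v(t)-\hat n_v(t_\ell)$ for the nodes $v$ of that level. If $\sum_vw_v\ge M$, finish the instance of level $\ell$ with these nodes and weights, start a new one, and set $t_\ell=t$.
\item Feed each emitted point to the non-private coreset algorithm of Theorem~\ref{thm:nonprivate}, run with failure probability $\beta/4$.
\item Output its current coreset $\hat\cY_t$, and a solution $C_t\subseteq U$ minimizing $\cost(C_t,\hat\cY_t)$.
\end{enumerate}
\end{algo}
\end{framed}

\paragraph{Analysis.}
The points read by one instance form a \emph{block}. Let $\cY_t$ be the multiset of all points emitted by time $t$. The next lemma is proved in Appendix~\ref{app:missing}.

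\begin{lemma}\label{lem:stream}
With probability at least $1-\beta/2$, the set $\cY_t$ is an $(O(\gamma),O(LM))$-coreset of $\cS_t$ for every $t$, we have $|\cY_T|\le4T$, and Steps 1 and 2 use $\tO_\gamma(kd)$ words.
\end{lemma}

\paragraph{Privacy.}
\textsf{OnlineCenters} never reads anything produced by \textsf{BlockRelease}, so ordinary sequential composition applies to the two stages.

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:main} has privacy cost $d+8+2R$.
\end{lemma}
\begin{proof}
Generate the whole transcript of \textsf{OnlineCenters} first, at cost $d+8$. Fixing it fixes the start and end times, nodes and weights of all instances. The instance that receives $x_t$ then depends only on $t$ and $x_t$. Hence replacing one point by $\perp$ removes it from one block and changes no other block. The instances use independent fresh randomness, so together they cost $2R$. Steps 3 and 4 are post-processing.
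\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:poly}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cost $n=d+8+2R=\tO_\gamma(d)$ does not depend on $q$. Choose $q$ as in Lemma~\ref{lem:convert}. Then the algorithm is $(\eps,\delta)$-DP and $LM=\tO_\gamma(k\Delta/\eps)$.

The emitted stream is independent of the coins of the non-private algorithm. By Lemma~\ref{lem:stream} and Theorem~\ref{thm:nonprivate}, with probability at least $1-\beta$ every $\hat\cY_t$ is a $(\gamma',V')$-coreset of $\cS_t$ of size $\tO_\gamma(k)$, where $\gamma'=O(\gamma)$ and $V'=O(LM)$. Let $C'$ be an optimal solution rounded into $U$. Then
\[
(1-\gamma')\cost(C_t,\cS_t)-V'\le\cost(C_t,\hat\cY_t)\le\cost(C',\hat\cY_t)\le(1+\gamma')(\opt_t+4)+V'.
\]
Running the algorithm with $\gamma$ divided by a large enough constant gives the accuracy claim. On the same event, Steps 1--3 use $\tO_\gamma(kd)$ words. Step 4 enumerates $U^k$ using $O(kd)$ more.
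\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Run only \textsf{OnlineCenters}, with $q$ given by Lemma~\ref{lem:convert} for $n=d+8$. Then $KE=\tO(k\Delta/\eps)$. Let $A_t$ consist of the centers $a_v$ with weights $\hat n_v(t)$. Compute an $O(1)$-approximate solution $C_t$ for $A_t$ by local search over its points~\cite{AGK04,GT08}. This is post-processing, and takes polynomial time and linear space.

On $\cE$, we have $\sum_{s\le t,\,x_s\neq\perp}\|x_s-a_{v_s}\|^z\le14^zW_t$, and replacing the true counts by the noisy ones changes any cost by at most $4KE$. Since $(a+b)^z\le2a^z+2b^z$, each of $\cost(C,\cS_t)$ and $\cost(C,A_t)$ is at most twice the other plus $O(W_t+KE)$, for every solution $C$. Applying this to $C_t$ and to an optimal solution gives
$\cost(C_t,\cS_t)=O(\opt_t+W_t+KE)=O(\opt_t+KE)$.
\end{proof}

\section{Conclusion and Future Work}

For insertion-only streams and constant $\gamma$, requiring continual release and small space increases the error of private clustering by only logarithmic factors. We do not know whether error $\tO(k\sqrt d)$ can be combined with the best polynomial-time approximation ratio, or with polylogarithmic dependence on $T$ in the update time. We also do not know whether our bounds extend to streams with deletions, since our charging argument uses that points never leave.

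\begin{thebibliography}{99}\small
\bibitem{AGK04} V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala, V. Pandit. Local search heuristics for $k$-median and facility location problems. \emph{SIAM J. Comput.}, 2004.
\bibitem{ACKS15} P. Awasthi, M. Charikar, R. Krishnaswamy, A. K. Sinop. The hardness of approximation of Euclidean $k$-means. \emph{SoCG}, 2015.
\bibitem{BDKU20} S. Biswas, Y. Dong, G. Kamath, J. Ullman. CoinPress: Practical private mean and covariance estimation. \emph{NeurIPS}, 2020.
\bibitem{BLR08} A. Blum, K. Ligett, A. Roth. A learning theory approach to non-interactive database privacy. \emph{STOC}, 2008.
\bibitem{BS16} M. Bun, T. Steinke. Concentrated differential privacy: Simplifications, extensions, and lower bounds. \emph{TCC}, 2016.
\bibitem{CSS11} T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. \emph{ACM TISSEC}, 2011.
\bibitem{CNX21} A. Chaturvedi, H. Nguyen, E. Xu. Differentially private $k$-means clustering via exponential mechanism and max cover. arXiv:2009.01220, 2020.
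\bibitem{Chen09} K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. \emph{SIAM J. Comput.}, 2009.
\bibitem{CW09} K. Clarkson, D. Woodruff. Numerical linear algebra in the streaming model. \emph{STOC}, 2009.
\bibitem{CDG26} E. Cohen, V. Doroshenko, B. Ghazi, P. Kamath, A. Knop, R. Kumar, E. Leeman, P. Manurangsi, A. Sealfon, M. Swanberg. Online differentially private consistent clustering. arXiv:2608.27896, 2026.
\bibitem{CSS21} V. Cohen-Addad, D. Saulpic, C. Schwiegelshohn. A new coreset framework for clustering. \emph{STOC}, 2021.
\bibitem{DHS23} M. Dupr\'e la Tour, M. Henzinger, D. Saulpic. Differential privacy for clustering under continual observation. arXiv:2307.03430, 2023.
\bibitem{DHS24} M. Dupr\'e la Tour, M. Henzinger, D. Saulpic. Making old things new: A unified algorithm for differentially private clustering. \emph{ICML}, 2024.
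\bibitem{DMNS06} C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem{DNPR10} C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. \emph{STOC}, 2010.
\bibitem{EMZ23} A. Epasto, T. Mukherjee, P. Zhong. Differentially private clustering in data streams. arXiv:2307.07449, 2023.
\bibitem{FFKN09} D. Feldman, A. Fiat, H. Kaplan, K. Nissim. Private coresets. \emph{STOC}, 2009.
\bibitem{GGK26} B. Ghazi, C. Guzm\'an, P. Kamath, A. Knop, R. Kumar, P. Manurangsi. Computational hardness of private coreset. arXiv:2602.17488, 2026.
\bibitem{GKKMS24} B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, A. Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. arXiv:2405.18534, 2024.
\bibitem{GKM20} B. Ghazi, R. Kumar, P. Manurangsi. Differentially private clustering: Tight approximation ratios. \emph{NeurIPS}, 2020.
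\bibitem{GTZ26} N. Gogate, K. Tomashevsky, S. Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229, 2026.
\bibitem{GLMRT10} A. Gupta, K. Ligett, F. McSherry, A. Roth, K. Talwar. Differentially private combinatorial optimization. \emph{SODA}, 2010.
\bibitem{GT08} A. Gupta, K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.
\bibitem{HM04} S. Har-Peled, S. Mazumdar. On coresets for $k$-means and $k$-median clustering. \emph{STOC}, 2004.
\bibitem{HLM12} M. Hardt, K. Ligett, F. McSherry. A simple and practical algorithm for differentially private data release. \emph{NeurIPS}, 2012.
\bibitem{HR10} M. Hardt, G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. \emph{FOCS}, 2010.
\bibitem{HV20} L. Huang, N. Vishnoi. Coresets for clustering in Euclidean spaces: Importance sampling is nearly optimal. \emph{STOC}, 2020.
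\bibitem{MT07} F. McSherry, K. Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
\bibitem{Mey01} A. Meyerson. Online facility location. \emph{FOCS}, 2001.
\bibitem{PTU24} N. Peter, E. Tsfadia, J. Ullman. Smooth lower bounds for differentially private algorithms via padding-and-permuting fingerprinting codes. \emph{COLT}, 2024.
\end{thebibliography}

\appendix

\section{Preliminaries}

\paragraph{Differential privacy background.}
The following facts apply to any fixed pair of inputs.

\begin{theorem}[\cite{BS16}]\label{thm:zcdp}
Bounds on $\mathrm D_\theta$, for $1<\theta\le\infty$, add under adaptive composition and are preserved by post-processing. If $\mathrm D_\infty\le\eps_0$ in both directions, then $\mathrm D_\theta\le\theta\eps_0^2/2$ for all $\theta>1$. If $\mathrm D_\theta\le\theta\sigma$ for all $\theta>1$, then the $(\sigma+2\sqrt{\sigma\ln(1/\delta')},\delta')$-DP inequality holds for every $\delta'\in(0,1)$.
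\end{theorem}

In particular, privacy costs add. A mechanism whose likelihood ratios lie in $[e^{-cq},e^{cq}]$ has cost $\max\{c,c^2/2\}$. We also use that $[1-q,1+q]\subseteq[e^{-2q},e^{2q}]$ for $q\le1/2$.

\begin{lemma}\label{lem:convert}
An algorithm of privacy cost $n\ge1$ is $(\eps,0)$-DP if $q=\eps/(2n)$. For $\delta>0$, it is $(\eps,\delta)$-DP if $q=\eps/(8\sqrt{n\ln(3/\delta)})$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:zcdp}, the $(\eps/2,\delta/3)$ inequality holds in both directions when a point is replaced by $\perp$. Neighboring streams are joined by at most two such changes, and $(1+e^{\eps/2})\delta/3\le\delta$.
\end{proof}

\paragraph{Projections and coresets.}
We use two further results as black boxes.

\begin{theorem}[Johnson--Lindenstrauss with limited independence~\cite{CW09}]\label{thm:jl}
For $\zeta,\xi\in(0,1/2)$ there is $m=O(\zeta^{-2}\log(1/\xi))$ with the following property. If the entries of an $m\times d$ matrix $\Phi$ are uniform in $\{\pm1/\sqrt m\}$ and $O(\log(1/\xi))$-wise independent, then for each $u\in\R^d$,
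\[
\Pr\bigl[\,\bigl|\|\Phi u\|-\|u\|\bigr|>\zeta\|u\|\,\bigr]\le\xi .
\]
Such a matrix is described by a seed of $O(\log(1/\xi))$ words.
\end{theorem}

\begin{theorem}[Merge and reduce~\cite{HM04} with the coresets of~\cite{HV20,CSS21}]\label{thm:nonprivate}
There is a non-private algorithm that reads a stream of at most $4T$ points and, with probability at least $1-\beta$, maintains a $(\gamma,0)$-coreset of every prefix. The coreset has $\tO_\gamma(k)$ points and the algorithm uses $\tO_\gamma(kd)$ words.
\end{theorem}

\paragraph{Concentration.}
We need a standard Chernoff bound for adaptively chosen probabilities.

\begin{lemma}\label{lem:martingale}
Let $I_1,\dots,I_T\in\{0,1\}$, and let $p_t$ be the conditional mean of $I_t$ given the past. With probability at least $1-2e^{-\lambda}$, both $\sum I_t\le2\sum p_t+\lambda$ and $\sum p_t\le2\sum I_t+2\lambda$.
\end{lemma}
\begin{proof}
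The conditional mean of $e^{\pm I_t}$ is at most $\exp((e^{\pm1}-1)p_t)$. So $\exp(\sum I_t-2\sum p_t)$ and $\exp(\frac12\sum p_t-\sum I_t)$ have mean at most $1$. Apply Markov's inequality.
\end{proof}

\section{Bicriteria Approximation in the Continual Release Setting}\label{app:bicriteria}

\paragraph{Parameters.}
Let $\Pi$ be $3/4$ times a matrix from Theorem~\ref{thm:jl} with accuracy $1/3$ and failure probability $\beta/(10T^2)$. It has $m=O(\log(T/\beta))$ rows. With probability at least $1-\beta/10$,
\begin{equation}\label{eq:jl}
\tfrac12\|x-x'\|\le\|\Pi x-\Pi x'\|\le\|x-x'\|\qquad\text{for all }x,x'\in\cS_T\cup\{0\}.
\end{equation}
For $1\le\ell\le L$, let $G_\ell$ be the set of points of $\frac{r_\ell}{2\sqrt m}\Z^m$ of norm at most $2$. Every point in the unit ball of $\R^m$ is within $r_\ell/4$ of $G_\ell$. The \emph{core} of $y\in G_\ell$ is the closed ball of radius $r_\ell/2$ around $y$. Put $N=1+\sum_\ell|G_\ell|$, so that $\log N=\tO(1)$, and set
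\begin{gather*}
\lambda=\lceil\log_2(100dT^2N/\beta)\rceil,\qquad \kappa=8kL\lambda,\qquad K=1+\lambda+2\kappa\ln(T+1),\\
E=(L+1)^2\lambda/q+1,\qquad W^\circ=\kappa/q+E+1 .
\end{gather*}
Note that $W^\circ=O(KE)$.

\paragraph{Counters.}
A counter is the binary mechanism~\cite{DNPR10,CSS11}, run on at most $T$ inputs from $[0,1]$ with its own clock. At the end of each dyadic interval it publishes the sum over that interval plus Laplace noise of scale $(L+1)/q$. There are at most $2T$ intervals, and each input lies in at most $L+1$ of them. A prefix sum is estimated by adding at most $L+1$ published values, which takes $O(L)$ words.

The \emph{value} of the counter is the maximum of $0$ and all estimates so far, rounded down. If each noise variable has magnitude at most $\lambda$ times its scale, the value is always within $E$ of the true sum, because true sums are nonnegative and nondecreasing.

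\paragraph{Algorithm.}
Besides the data described in Section~\ref{sec:framework}, a node $v$ has a public \emph{position} $y_v\in\R^m$ and a secret vector $\Sigma_v\in\R^d$, initially zero. A node is created \emph{immature} and may later become \emph{mature}. At the start there is one node, the root, with level $0$, position $0$ and center $0$. A node $v$ \emph{covers} $x$ if it is the root or $\|\Pi x-y_v\|\le r_v$. We also keep secret multisets $Q_1,\dots,Q_L\subseteq\R^m$, called \emph{pools}, and a counter for $W_t$ whose value is $\hat W_t$, with $\hat W_0=0$.

\begin{framed}
\begin{algo}[\textsf{OnlineCenters}]
At time $t$, initialize $\rho_t=p_t=0$ and do the following.
\begin{enumerate}
\item If $x_t\ne\perp$, let $v=v_t$ be the oldest node of largest level that covers $x_t$, and set $\rho_t=r_v^z$. Add $x_t-a_v$, scaled down to norm $14r_v$ if it is longer, to $\Sigma_v$. If $v$ is mature and $\ell(v)<L$, insert $\Pi x_t$ into $Q_{\ell(v)+1}$ with probability
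\[
p_t=\kappa\rho_t/(\hat W_{t-1}+W^\circ).
\]
\item Feed $\rho_t$ to the counter $\hat W$. Feed $1$ to the counter of $v_t$, if there is one, and $0$ to the counters of all other nodes.
\item Each immature node $v$ with $\hat n_v(t)\ge28E$ becomes mature. It publishes the point $b_v\in\bB$ nearest to $a_v+(\Sigma_v+Z_v)/\hat n_v(t)$, where $Z_v$ has independent Laplace coordinates of scale $14r_v/(q\sqrt d)$.
\item For $\ell=1,\dots,L$, call $y\in G_\ell$ a \emph{candidate} if it is not the position of a level-$\ell$ node and $\|y-y_u\|\le3r_\ell$ for some mature node $u$ of level $\ell-1$. Its \emph{parent} is the oldest such $u$.

Test each candidate once, ordered by parent and then lexicographically. To test $y$, let $j$ be the current number of points of $Q_\ell$ in its core. With probability $\min\{1,2^{j-\lambda}\}$, open a node with level $\ell$, position $y$ and center $b_u$, where $u$ is the parent, and delete those $j$ points from $Q_\ell$.
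\end{enumerate}
\end{algo}
\end{framed}

We always have $p_t\le\kappa/W^\circ\le q$. The \emph{skeleton} of a run consists of $\Pi$, the noisy sums published by all counters, and the outcomes of all tests. The transcript is the skeleton together with the points $b_v$.

\subsection{Proof of Theorem~\ref{thm:bicriteria}}

\begin{lemma}[Privacy]
The transcript has privacy cost $d+8$.
\end{lemma}
\begin{proof}
Let $\cS'$ be obtained from $\cS$ by replacing $x_{t^*}$ with $\perp$. The variables $a_v$, $b_v$ and $Z_v$ have no effect on the skeleton, so we may generate the skeleton first.

Fix $\Pi$ and a value of the skeleton. This fixes the positions, creation times and maturity times of all nodes, and the list of tests. Together with $x_t$, it fixes $v_t$, $\rho_t$ and $p_t$. These are therefore the same in both streams for $t\ne t^*$.

Multiply the conditional densities of all random choices in chronological order, and sum over the sampling coins of Step 1. The inputs of the counters do not depend on these coins once the skeleton is fixed. So the density of the skeleton is a product $g_1(\cS)g_2(\cS)$. Here $g_1$ is the product of the Laplace densities of the noisy sums. The factor $g_2$ is the expectation, over independent coins with biases $p_t$, of the product of the probabilities of the prescribed test outcomes.

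The point $x_{t^*}$ affects at most $L+1$ sums in each of two counters, each by at most $1$. Hence $e^{-2q}\le g_1(\cS)/g_1(\cS')\le e^{2q}$.

For $g_2$, fix all coins except the one at time $t^*$. If $x_{t^*}$ is not sampled, the product is the same as for $\cS'$. If it is sampled, the pools differ from those for $\cS'$ by this one point, until it is deleted, if that ever happens. The extra point does not increase the probability of any test that is prescribed to fail. Among the tests prescribed to open a node, it is counted only in the one that deletes it, whose probability it at most doubles. So the product lies between $0$ and twice the product for $\cS'$. Since $p_{t^*}\le q$,
\[
(1-q)\,g_2(\cS')\le g_2(\cS)\le(1+q)\,g_2(\cS').
\]
The skeleton thus has likelihood ratios in $[e^{-4q},e^{4q}]$, and cost $8$.

Given the skeleton, generate the points $b_v$ in order of maturity. The earlier ones determine $a_v$. Conditioned on them, $\Sigma_v$ is the same in both streams unless $v=v_{t^*}$, in which case it differs by a vector $u$ with $\|u\|\le14r_v$. The $i$th coordinate of $\Sigma_v+Z_v$ then has log-likelihood ratio at most $\eps_i=q\sqrt d\,|u_i|/(14r_v)$ in absolute value. We have $\sum_i\eps_i\le dq$ and $\sum_i\eps_i^2\le dq^2$. By Theorem~\ref{thm:zcdp}, the points $b_v$ add cost $d$.
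\end{proof}

\paragraph{The good event.}
Let $I_t$ indicate that $x_t$ is inserted into a pool. For $c\in\cS_T$ and $1\le\ell\le L$, let $A(c,\ell)$ be the set of times $t$ such that $\|x_t-c\|\le r_\ell/4$ and $v_t$ is a node of level $\ell-1$ that is mature when $x_t$ arrives. Whether $t\in A(c,\ell)$ is decided before the coin $I_t$ is tossed. Let $\cE$ be the event that all of the following hold.
\begin{itemize}
\item[(a)] The inequalities~\eqref{eq:jl} hold.
\item[(b)] Each Laplace variable has magnitude at most $\lambda$ times its scale.
\item[(c)] No test with $j=0$ opens a node.
\item[(d)] The conclusion of Lemma~\ref{lem:martingale} holds for the sums over all times and over each $A(c,\ell)$.
\end{itemize}
Any run has at most $N$ nodes. So there are at most $5dTN$ Laplace variables and $TN$ tests, and there are at most $2T^2$ sets in (d). By the choice of $\lambda$, a union bound gives $\Pr[\cE]\ge1-\beta/4$. We assume $\cE$ in the rest of this appendix. By (b), all counters have error at most $E$.

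\begin{lemma}[Size and space]
Fewer than $K$ points are ever inserted into pools, and there are at most $K$ nodes. The algorithm uses $\tO(kd)$ words and $\poly(k,d,T/\beta)$ time.
\end{lemma}
\begin{proof}
We have $\hat W_{t-1}+W^\circ\ge W_{t-1}+2\ge W_t+1$. Hence
\[
\sum_tp_t\le\kappa\sum_t\frac{W_t-W_{t-1}}{W_t+1}\le\kappa\ln(T+1).
\]
By (d), at most $K-1$ points are inserted. By (c), opening a node deletes at least one of them, so there are at most $K$ nodes including the root.

A node takes $O(d+m+L)$ words and a pooled point takes $m$. The candidates of one parent are lattice points in a ball whose radius is $6\sqrt m$ times the lattice spacing. By a volume bound there are $2^{O(m)}=\poly(T/\beta)$ of them. They can be enumerated one at a time, coordinate by coordinate, in $2^{O(m)}$ time and $O(m)$ words.
\end{proof}

\begin{lemma}[Accuracy of the centers]
If a node $v$ covers $x\in\cS_T$, then $\|x-a_v\|\le14r_v$.
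\end{lemma}
\begin{proof}
We use induction on the level. The claim is clear for the root. By (a), the root also satisfies $\|\Pi x-y_v\|\le r_v$ for all $x\in\cS_T$.

Let $v$ have level $\ell\ge1$ and parent $u$. When $u$ matured, let $n$ be its true count, $\hat n\ge28E$ its counter value, and $\bar x\in\bB$ the mean of its $n\ge27E$ points. By induction none of their offsets was scaled down. So $\bar x=a_u+\Sigma_u/n$ and $\|\Sigma_u\|/n\le14r_u$. By (b), $\|Z_u\|\le14r_u\lambda/q\le14r_uE$. Projection onto $\bB$ does not increase the distance to $\bar x$, so
\[
\|b_u-\bar x\|\le\frac{\|\Sigma_u\|}{n}\cdot\frac{|n-\hat n|}{\hat n}+\frac{\|Z_u\|}{\hat n}\le r_u=2r_\ell .
\]
If $v$ covers $x$ and $x'$ is a point assigned to $u$, then $\|\Pi x-\Pi x'\|\le r_\ell+3r_\ell+2r_\ell$. By (a), $\|x-x'\|\le12r_\ell$. Averaging over $x'$ gives $\|x-\bar x\|\le12r_\ell$. The claim follows because $a_v=b_u$.
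\end{proof}

\begin{lemma}\label{lem:near}
For all $c\in\cS_T$ and $1\le\ell\le L$, we have $\sum_{t\in A(c,\ell)}p_t\le4\lambda$.
\end{lemma}
\begin{proof}
By (d), it suffices to show that at most $\lambda$ times in $A=A(c,\ell)$ are sampled. By (a), the points $\Pi x_t$ with $t\in A$ lie in the ball $\Omega$ of radius $r_\ell/4$ around $\Pi c$. Call a level-$\ell$ node \emph{close} if the core of its position meets $\Omega$. All of $\Omega$ is within $r_\ell$ of such a position. So once a close node exists, no later time belongs to $A$.

Suppose the $\lambda$th sampled time in $A$ is $t$. No close node exists when $x_t$ arrives, so all $\lambda$ sampled points are in $Q_\ell$ at the start of Step 4. Take $y\in G_\ell$ within $r_\ell/4$ of $\Pi c$. Its core contains $\Omega$, so $y$ is not yet the position of a level-$\ell$ node. Also $\|y-y_{v_t}\|\le r_\ell/2+2r_\ell$, so $y$ is a candidate at time $t$. Either a close node opens before $y$ is tested, or that test has $j\ge\lambda$ and opens $y$ with probability $1$. In both cases $t$ is the last element of $A$.
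\end{proof}

\begin{lemma}[Accuracy of the assignment]
For every $t$, $W_t\le2\cdot16^z\,\opt_t+O(KE)$.
\end{lemma}
\begin{proof}
We may assume that $\cS_t$ is nonempty. Moving each optimal center to its nearest input point gives a solution $C^*\subseteq\cS_t$ of cost at most $2^z\opt_t$. Put each point $x_s$ with $s\le t$ in the first of the following classes that applies.
\begin{enumerate}
\item The node $v_s$ is immature when $x_s$ arrives. Such a node has so far received fewer than $29E$ points. So this class contributes at most $30KE$ to $W_t$.
\item The node $v_s$ has level $L$. This class contributes at most $Tr_L^z\le1$.
\item We have $\dist(x_s,C^*)>r_{v_s}/8$. This class contributes at most $8^z\cost(C^*,\cS_t)\le16^z\opt_t$.
\item Otherwise $s\in A(c,\ell)$ for some $c\in C^*$ and $\ell=\ell(v_s)+1$. Since $\hat W_{s-1}\le W_t+E$, we have $\rho_s\le p_s(W_t+2W^\circ)/\kappa$. By Lemma~\ref{lem:near}, this class contributes at most $kL\cdot4\lambda(W_t+2W^\circ)/\kappa=W_t/2+W^\circ$.
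\end{enumerate}
Thus $W_t\le30KE+1+16^z\opt_t+W_t/2+W^\circ$, and rearranging proves the lemma.
\end{proof}

Since $2\cdot16^z\le512$, these lemmas prove Theorem~\ref{thm:bicriteria}.

\section{Private Release of a Block}\label{app:block}

\paragraph{Parameters and tests.}
Let $\beta'=\beta/(100RT)$ and $\xi=\zeta\beta'/(2k)$. In this appendix, a \emph{projection} is a matrix $\Phi$ from Theorem~\ref{thm:jl} with parameters $\zeta,\xi$. It has $m'=\tO(\zeta^{-2})$ rows and is stored by its seed. Let $\cN$ be the set of points of $\frac{\zeta r_L}{\sqrt{m'}}\Z^{m'}$ of norm at most $2$. Every vector of norm at most $2$ is within $\zeta r_L\le\zeta H$ of $\cN$.

The family $\cT(\Phi)$ consists of the functions
\[
\phi(x)=\sigma\cdot\min\{1,\dist(\Phi x,F)/H\}^z,\qquad\sigma\in\{-1,1\},\quad F\in\cN^k,
\]
indexed by $(\sigma,F)$. Its size $J=2|\cN|^k$ satisfies $\ln J=\tO(k/\zeta^2)$. Set
\[
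M_0=\frac{5\ln(2J/\beta')}{q\zeta^2}.
\]
We drop the subscript $H$ from $f_{C,H}$ and $\err_H$.

\begin{framed}
\begin{algo}[\textsf{BlockRelease}]\leavevmode
\begin{enumerate}
\item \emph{Initialize.} Draw independent projections $\Phi_1,\dots,\Phi_R$. Set $X_1=\dots=X_R=\emptyset$.
\item \emph{On reading $x$.} For each $j$ independently, add $x$ to $X_j$ with probability $q$. Store only $\Phi_jx$, which suffices to evaluate the functions in $\cT(\Phi_j)$.
\item \emph{On receiving the nodes and weights.} Let $\mu_{v,1}$ be the uniform distribution on $U_v$. For $j=1,\dots,R$:
\begin{enumerate}
\item Put $\nu_j=\sum_vw_v\mu_{v,j}$, and give $\phi\in\cT(\Phi_j)$ the score $s_j(\phi)=X_j(\phi)-q\,\nu_j(\phi)$.
\item Draw $\phi_j\in\cT(\Phi_j)$ with probability proportional to $\exp(s_j(\phi)/4)$.
\item For each $v$, let $\mu_{v,j+1}$ be the distribution proportional to $\mu_{v,j}(x)\,e^{\zeta\phi_j(x)}$.
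\end{enumerate}
\item For each $v$, emit $w_v$ independent samples from $\frac1R\sum_{j\le R}\mu_{v,j}$.
\end{enumerate}
\end{algo}
\end{framed}

Step 3(b) is the exponential mechanism~\cite{MT07}. The key lemma says that the small family $\cT(\Phi)$ detects the error of any hypothesis chosen independently of $\Phi$.

\begin{lemma}[A witness survives projection]\label{lem:witness}
Let $\mu,\nu$ be fixed nonnegative measures on $U$, each of mass at most $2M$. With probability at least $1-\beta'$ over a projection $\Phi$,
\[
\max_{\phi\in\cT(\Phi)}\bigl(\mu(\phi)-\nu(\phi)\bigr)\ge\err(\mu,\nu)-20\zeta M .
\]
\end{lemma}
\begin{proof}
Fix a solution $C$ attaining $\err(\mu,\nu)$; one exists by compactness. Call $x\in U$ \emph{bad} if $\bigl|\|\Phi(x-c)\|-\|x-c\|\bigr|>\zeta\|x-c\|$ for some $c\in C$. Each $x$ is bad with probability at most $k\xi$. By Markov's inequality, the bad points have $(\mu+\nu)$-mass at most $4\zeta M$, except with probability $k\xi/\zeta$. Also $\|\Phi c\|\le2$ for all $c\in C$, except with probability $k\xi$. The two failure probabilities add up to at most $\beta'$.

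Suppose neither failure occurs. Round $\Phi C$ to $F\in\cN^k$, repeating points if $|C|<k$, and let $\phi$ be the function indexed by $(1,F)$. If $x$ is not bad, then $\min\{1,\dist(\Phi x,\Phi C)/H\}$ is within a factor $1\pm\zeta$ of $\min\{1,\dist(x,C)/H\}$, and hence within $\zeta$ of it. Rounding adds at most $\zeta$. The map $a\mapsto a^z$ is $2$-Lipschitz on $[0,1]$, so $|\phi(x)-f_C(x)|\le4\zeta$. If $x$ is bad, the difference is at most $1$. Therefore
\[
(\mu+\nu)(|\phi-f_C|)\le4\zeta\cdot4M+4\zeta M=20\zeta M ,
\]
and one of $\phi$ and $-\phi$ satisfies the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:block}}

\begin{lemma}[Privacy]
\textsf{BlockRelease} has privacy cost $2R$.
\end{lemma}
\begin{proof}
Fix the projections, which are independent of the data. The sample $X_j$ is used only in round $j$, so we may regard it as drawn in that round. Fix $\phi_1,\dots,\phi_{j-1}$; they determine $\nu_j$.

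Adding a point to $X_j$ changes each score by at most $1$. It therefore multiplies the probability of any outcome by a factor between $0$ and $e^{1/2}<2$. An extra point of $B$ enters $X_j$ with probability $q$, independently of the other points. So round $j$ has likelihood ratios in $[1-q,1+q]$, and cost $2$. The $R$ rounds compose, and Step 4 is post-processing.
\end{proof}

\begin{lemma}[Accuracy]
Under~\eqref{eq:block}, $\err(B,Y)\le49\zeta M$ with probability at least $1-\beta/(20T)$.
\end{lemma}
\begin{proof}
\emph{Each round detects the current error.} Condition on the rounds before $j$. Then $\nu_j$ is fixed and has mass at most $2M$, while $\Phi_j$ and $X_j$ are fresh. Each of the following fails with probability at most $\beta'$.
\begin{itemize}
\item The conclusion of Lemma~\ref{lem:witness} holds for $B$, $\nu_j$ and $\Phi_j$.
\item All $\phi\in\cT(\Phi_j)$ satisfy $|X_j(\phi)-qB(\phi)|\le\zeta qM$. Indeed, $X_j(\phi)-qB(\phi)$ is a sum of independent centered terms bounded by $1$, with total variance at most $2qM$. Bernstein's inequality and a union bound give failure probability at most $2J\exp(-\zeta^2qM/5)\le\beta'$.
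\item The score of $\phi_j$ is within $4\ln(J/\beta')\le\zeta qM$ of the maximum. Indeed, each function with a lower score is drawn with probability at most $\beta'/J$.
\end{itemize}
When all three hold,
\begin{equation}\label{eq:round}
\err(B,\nu_j)\le B(\phi_j)-\nu_j(\phi_j)+23\zeta M .
\end{equation}

\emph{The detected errors are small on average.} Since $e^a\le1+a+a^2$ for $|a|\le1$, the normalizing sum in Step 3(c) is at most $\exp(\zeta\mu_{v,j}(\phi_j)+\zeta^2)$. Thus for every $x\in U_v$,
\[
1\ge\mu_{v,R+1}(x)\ge\frac1{|U|}\exp\Bigl(\zeta\sum_{j\le R}\bigl(\phi_j(x)-\mu_{v,j}(\phi_j)\bigr)-\zeta^2R\Bigr).
\]
As $\ln|U|\le\zeta^2R$, it follows that $\frac1R\sum_j(\phi_j(x)-\mu_{v,j}(\phi_j))\le2\zeta$. Sum this over $x\in B_v$ and over $v$, and then replace the coefficient $|B_v|$ of $\mu_{v,j}$ by $w_v$. By~\eqref{eq:block},
\[
\frac1R\sum_j\bigl(B(\phi_j)-\nu_j(\phi_j)\bigr)\le2\zeta|B|+\zeta M\le5\zeta M .
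\]
Let $\bar\nu=\frac1R\sum_j\nu_j$. The function $\err(B,\cdot)$ is convex, so averaging~\eqref{eq:round} gives $\err(B,\bar\nu)\le28\zeta M$.

\emph{Sampling the output.} Condition on all $R$ rounds. Then $Y$ consists of at most $2M$ independent points, and its expected measure is $\bar\nu$. For the analysis only, draw one more independent projection $\Phi$. Given $\Phi$, Hoeffding's inequality shows that $Y(\phi)-\bar\nu(\phi)\le\zeta M$ for all $\phi\in\cT(\Phi)$, except with probability $J\exp(-\zeta^2M)\le\beta'$. Given $Y$, Lemma~\ref{lem:witness} applies to $Y$ and $\bar\nu$. So $\err(Y,\bar\nu)\le21\zeta M$, except with probability $2\beta'$.

The triangle inequality gives the claim. The total failure probability is at most $(3R+2)\beta'\le\beta/(20T)$.
\end{proof}

\begin{lemma}[Space]
If $|B|\le2M$, then with probability at least $1-\beta/(100T)$, \textsf{BlockRelease} uses $\tO_\gamma(dqM)$ words beyond the list of nodes.
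\end{lemma}
\begin{proof}
By a Chernoff bound, $|X_j|\le4qM$ for all $j$, except with probability $R\exp(-2qM/3)\le R\beta'$. The samples then take $O(RqMm')$ words. The seeds and the functions $\phi_1,\dots,\phi_R$ take $\tO(Rkm')$ words, and $k\le qM$.

The distributions $\mu_{v,j}$ are never stored. The unnormalized weight of $x\in U_v$ is $\exp(\zeta\sum_{i<j}\phi_i(x))$, and we recompute it when needed. Normalizing sums and expectations are computed by looping over $U$, with a loop variable of $d$ words. To sample in Step 3(b) or Step 4, we loop once over the possible outcomes to find their total weight. We then loop again until the running weight passes a uniformly random threshold. A constant number of loops are nested, so this takes $O(d+km')$ further words. Finally, $R=\tO_\gamma(d)$ and $m'=\tO_\gamma(1)$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:framework}}\label{app:missing}

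\begin{proof}[Proof of Lemma~\ref{lem:stream}]
Condition on a run of \textsf{OnlineCenters} in $\cE$. This fixes all blocks and weights, and is independent of the coins of \textsf{BlockRelease}.

\emph{Blocks satisfy~\eqref{eq:block}.} For a block $B$, let $B_v$ be its points assigned to $v$. By Theorem~\ref{thm:bicriteria}, $B_v\subseteq U_v$. At every time during the block, the current weights and contents satisfy $\sum_v|w_v-|B_v||\le2KE\le\zeta M$. Before the block finishes we have $\sum_vw_v<M$, and one timestep adds at most one point. Hence $|B|\le M+\zeta M+1$ and $\sum_vw_v\le M+2\zeta M+1$. Both are at most $2M$, because $\zeta\le1/8$ and $1\le\zeta M$. A finished block also has $|B|\ge M-\zeta M\ge M/2$.

\emph{Space and size.} A finished block emits at most $2M\le4|B|$ points, so $|\cY_T|\le4T$. There are at most $T+L+1\le3T$ blocks, finished or not. So the space bound of Theorem~\ref{thm:block} holds for all blocks and its accuracy bound holds for all finished blocks, except with probability $3T(\frac\beta{20T}+\frac\beta{100T})<\beta/4$. Assume that they hold. Only $L+1$ instances are active at a time, and $qM=\tO_\gamma(k)$. Together with Theorem~\ref{thm:bicriteria}, this gives the space bound.

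\emph{Accuracy.} Fix $t$ and a solution $C$. A point of $\bB$ has cost at most $4$, so the points in unfinished blocks contribute at most $8(L+1)M$ to $\cost(C,\cS_t)$. For a real or emitted point $x$ of a finished block of level $\ell$, write
\[
\dist(x,C)^z=H_\ell^z\,f_{C,H_\ell}(x)+h_\ell(x),\qquad h_\ell(x)=\max\{0,\dist(x,C)^z-H_\ell^z\}.
\]
We compare the real and emitted points separately for the two terms.

For the first term, a finished block $B$ of level $\ell$ contributes an error of at most
\[
49\zeta MH_\ell^z\le98\gamma^3(56/\gamma)^z\,|B|\,r_\ell^z=O(\gamma)\,|B|\,r_\ell^z .
\]
The sum over blocks is $O(\gamma)W_t$. By Theorem~\ref{thm:bicriteria} and $\opt_t\le\cost(C,\cS_t)$, this is at most $O(\gamma)\cost(C,\cS_t)+O(KE)$.

For the second term, we claim that if $v$ has level $\ell$ and $x,x'\in U_v$, then
\begin{equation}\label{eq:far}
|h_\ell(x)-h_\ell(x')|\le3\gamma\dist(x,C)^z .
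\end{equation}
If both points are within $H_\ell$ of $C$, the left side is zero. Otherwise, since $\|x-x'\|\le28r_\ell$, we have $\dist(x,C)\ge H_\ell-28r_\ell\ge28r_\ell/\gamma$. Then $\dist(x',C)$ is within a factor $1\pm\gamma$ of $\dist(x,C)$, which gives~\eqref{eq:far}.

The finished blocks of level $\ell$ cover the times up to $t_\ell$. They contain $n_v(t_\ell)$ real points assigned to $v$. Their weights telescope, so they have emitted exactly $\hat n_v(t_\ell)$ points for $v$. Match these real and emitted points arbitrarily, leaving at most $E$ unmatched. Apply~\eqref{eq:far} to each matched pair, with $x$ the real point, and use $0\le h_\ell\le4$ for the rest. Summed over all nodes, the error in the second term is at most $3\gamma\cost(C,\cS_t)+4KE$.

Adding the three contributions and using $KE\le M$ gives
\[
|\cost(C,\cY_t)-\cost(C,\cS_t)|\le O(\gamma)\cost(C,\cS_t)+O(LM).\qedhere
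\]
\end{proof}

\section{Lower Bounds}

For completeness we give the standard packing argument behind the last two entries of Table~\ref{tab:compare}.

\begin{proposition}\label{prop:lower}
Let $d\ge2\log_2k+16$ and $T\ge kd/\eps$. Suppose that, on every stream, the last output of an algorithm has cost at most $\alpha\,\opt_T+V$ with probability at least $1/2$, where $\alpha<\infty$.
\begin{enumerate}
\item If the algorithm is $(\eps,0)$-DP, then $V=\Omega(kd/\eps)$.
\item If $V<T/64$, then the algorithm needs at least $kd/4-1$ bits of memory.
\end{enumerate}
\end{proposition}
\begin{proof}
By a volume bound, $\bB$ contains a set $P$ of $2^d$ points at pairwise distance at least $1/2$. Draw $u_1,\dots,u_k$ independently and uniformly from $P$. Form a stream with $n$ copies of each, followed by empty updates. Then $\opt_T=0$.

Suppose $V<nk/32$. A solution of cost at most $V$ must be at distance less than $1/4$ from at least $k/2$ of the $u_i$. A fixed solution is this close to at most $k$ points of $P$. So it has cost at most $V$ with probability at most $2^k(k/2^d)^{k/2}\le2^{-kd/4}$.

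For the first claim, take $n=\lfloor d/(16\eps)\rfloor\ge1$. Group privacy, applied against the empty stream, bounds the success probability by $e^{\eps nk}2^{-kd/4}<1/2$. Hence $V\ge nk/32$.

For the second claim, take $n=\lfloor(T-1)/k\rfloor$, so that $nk\ge T/2$ and the last update is empty. Once its coins are fixed, an algorithm with $s$ bits of memory has at most $2^s$ possible last outputs. Hence $2^{s-kd/4}\ge1/2$.
\end{proof}

\end{document}
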